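\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title{Coloring versus density in Euclidean spaces and Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $X$ of $k\ge 2$ points is Ramsey if every finite coloring of $\R^\infty$ contains a monochromatic isometric copy of $X$. R\"odl and Sales call $X$ P-Ramsey if $\R^\infty$ can be replaced here by a set $Y$ in which the corresponding density statement fails everywhere: for some $\mu>0$, every finite $Y'\subseteq Y$ has a subset of size at least $\mu|Y'|$ with no copy of $X$. They proved that simplices and bricks are P-Ramsey and left open whether all Ramsey sets are.

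We show that every Ramsey set is P-Ramsey, with any $\mu<1-1/k$. The threshold $1-1/k$ cannot be raised. The copies of $X$ in $Y$ may be required to form a hypergraph of large girth, and for a given number of colors no additional dimensions are needed. For instance, the chromatic number of the plane is attained by induced unit-distance graphs of arbitrarily large girth and of fractional chromatic number arbitrarily close to $2$.

These results follow from a theorem on Cartesian powers. If a hypergraph $H$ maps homomorphically to $G$, then a large Cartesian power of $G$ has an induced subhypergraph of large girth that maps homomorphically to $H$ and has the same chromatic number as $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ramsey sets and P-Ramsey sets}\label{sec:main}

Many coloring theorems are explained by a density theorem, which finds the required pattern in the largest color class. This paper is about Euclidean point sets that satisfy a coloring theorem for which there is no such explanation.

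Let $\R^\infty$ be the union of the spaces $\R^1\subseteq\R^2\subseteq\cdots$. A \emph{copy} of a finite set $X\subseteq\R^\infty$ is a set isometric to $X$, and a set is \emph{$X$-free} if it contains no copy of $X$. We write $Y\xrightarrow{r}X$ if every $r$-coloring of $Y$ contains a monochromatic copy of $X$. Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, we call $X$ \emph{Ramsey} if for every $r$ there is $n$ with $\R^n\xrightarrow{r}X$.

Motivated by a problem of Pisier, R\"odl and Sales~\cite{RS} defined $X$ to be \emph{P-Ramsey} if there are $Y\subseteq\R^\infty$ and $\mu>0$ such that
\begin{enumerate}
\item[(i)] $Y\xrightarrow{r}X$ for every $r\in\N$, and
\item[(ii)] every finite $Y'\subseteq Y$ has an $X$-free subset of size at least $\mu|Y'|$.
\end{enumerate}
A P-Ramsey set is Ramsey by compactness, and R\"odl and Sales raised the problem of whether the converse holds. They proved it for simplices and for subsets of bricks, with $\mu=1/4$. Our first result settles the problem.

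A \emph{$k$-graph} is a $k$-uniform hypergraph. It has \emph{girth greater than $g$} if its vertex--edge incidence graph has no cycle of length at most $2g$. For a set $X$ of $k$ points, let $\cH(Y,X)$ be the $k$-graph on $Y$ whose edges are all the copies of $X$ in $Y$.

\begin{theorem}\label{thm:main}
Every Ramsey set $X$ with $k\ge 2$ points is P-Ramsey. More precisely, for every $\mu$ with $0<\mu<1-1/k$ and every $g\in\N$, there is a countable set $Y\subseteq\R^\infty$ that satisfies \textup{(i)} and \textup{(ii)} and for which $\cH(Y,X)$ has girth greater than $g$.
\end{theorem}

No $\mu>1-1/k$ is possible, since $Y'$ may be a single copy of $X$. We deduce Theorem~\ref{thm:main} from a statement about Cartesian powers, given in Section~\ref{sec:powers}, by way of a result in a fixed dimension, given in Section~\ref{sec:fixed}. Section~\ref{sec:background} reviews earlier work, and Section~\ref{sec:known} collects the known results that we use.

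\subsection{Sparse induced subhypergraphs of large Cartesian powers}\label{sec:powers}

From now on, hypergraphs are finite unless stated otherwise. The \emph{chromatic number} $\chi(H)$ is the least number of colors in a vertex coloring of $H$ with no monochromatic edge. A \emph{homomorphism} between $k$-graphs is a map of the vertex sets that sends every edge onto an edge.

For a finite set $V$, a \emph{slice} of $V^N$ is obtained by fixing all coordinates but one, which is called the \emph{direction} of the slice. The free coordinate identifies the slice with $V$. If $G$ is a $k$-graph on $V$, then its \emph{Cartesian power} $G^{\square N}$ is the $k$-graph on $V^N$ obtained by placing a copy of $G$ on every slice according to this identification. We write $G^{\square N}[P]$ for the subhypergraph induced by $P\subseteq V^N$.

Our approach comes from Axenovich, Liu, and Sagdeev~\cite{ALS}. They proved Ramsey-type theorems in large Cartesian powers by averaging over slices, and transferred them to $\R^n$ using the fact that a Cartesian power of a unit-distance graph can be drawn in the same space. They looked for monochromatic unit-copies of a fixed graph in the whole power. We look for a small part of the power that is still hard to color, and whose structure we can prescribe.

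\begin{theorem}\label{thm:power}
Let $k\ge2$ and $r,g\in\N$. Let $G$ and $H$ be $k$-graphs such that $H$ has an edge and admits a homomorphism to $G$. Then there are $N\in\N$, a set $P\subseteq V(G)^N$, and a homomorphism $\lambda$ from $G^{\square N}[P]$ to $H$ with the following properties.
\begin{enumerate}
\setlength\itemsep{0.5ex}
\item Every slice meets $P$ in at most one point or in an edge of $G^{\square N}$.
\item The girth of $G^{\square N}[P]$ is greater than $g$.
\item For every $r$-coloring $c$ of $P$ there is an $r$-coloring $c'$ of $V(H)$ such that each edge of $H$ is the image of an edge of $G^{\square N}[P]$ on which $c=c'\circ\lambda$.
\end{enumerate}
In particular, $\chi(G^{\square N}[P])=\chi(H)$ if $r\ge\chi(H)-1$.
\end{theorem}

Without the requirement of being induced in a power of $G$, this is a form of the sparse incomparability lemma, see Ne\v{s}et\v{r}il and R\"odl~\cite{NR89} and Ne\v{s}et\v{r}il and Zhu~\cite{NZ}.

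The proof follows the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}. In its arithmetic applications, each step of that construction relies on the Hales--Jewett theorem. A combinatorial line repeats its variable an uncontrolled number of times, so it preserves neither Euclidean distances nor edges of a Cartesian power. We may only use maps that insert constant coordinates, and for such maps even the six permutations of the word $123$ cannot always be made monochromatic~\cite{LRW}. The main new ingredient is a class of families of slices, which we call \emph{cascades}. This class has a Ramsey theorem for such maps (Lemma~\ref{lem:cascade}), and it is closed under the operations of the partite construction.

\subsection{General results in a fixed dimension}\label{sec:fixed}

Theorem~\ref{thm:power} has the following geometric form.

\begin{theorem}\label{thm:general}
Let $n\ge2$ and $r,g\in\N$, and let $X\subseteq\R^n$ be a set of $k\ge2$ points with $\R^n\xrightarrow{r}X$. Let $\cK$ be a family of $k$-graphs of unbounded chromatic number, and let $\cF$ be a finite family of finite point sets, none of which is isometric to a subset of $X$. Then there is a finite set $Y\subseteq\R^n$ such that
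\begin{enumerate}
\setlength\itemsep{0.5ex}
\item $Y\xrightarrow{r}X$,
\item $\cH(Y,X)$ has girth greater than $g$ and admits a homomorphism to a member of $\cK$,
\item $Y$ is $F$-free for every $F\in\cF$.
\end{enumerate}
\end{theorem}

Two choices of $\cK$ separate the coloring property from its density version and from its canonical version. A set is \emph{rainbow} if its points have pairwise distinct colors.

\begin{corollary}\label{cor:fixed}
Let $n,r,g,X,k$ be as in Theorem~\ref{thm:general}, and let $0<\mu<1-1/k$. Each of the following holds for some finite $Y\subseteq\R^n$ such that $Y\xrightarrow{r}X$ and $\cH(Y,X)$ has girth greater than $g$.
\begin{enumerate}
\setlength\itemsep{0.5ex}
\item For any nonnegative weights on $Y$, some $X$-free subset of $Y$ carries at least a $\mu$-fraction of the total weight.
\item If $k\ge3$, then $Y$ has a coloring in which no copy of $X$ is monochromatic or rainbow.
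\end{enumerate}
\end{corollary}

By a \emph{unit-distance graph in $\R^n$} we mean a finite subset of $\R^n$ in which two points are adjacent if and only if they are at distance $1$. Let $\chi(\R^n)$ be the largest chromatic number of such a graph.

\begin{corollary}\label{cor:unit}
Let $n\ge2$, $g\in\N$, and $\varepsilon>0$. There is a unit-distance graph in $\R^n$ with chromatic number $\chi(\R^n)$, girth greater than $g$, and fractional chromatic number at most $2+\varepsilon$.
\end{corollary}

\subsection{Background on coloring versus density}\label{sec:background}

Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl~\cite{ENR} proposed several combinatorial analogues of Pisier's problem on Sidon sets. Ne\v{s}et\v{r}il, R\"odl, and Sales~\cite{NRS} treated some of them. Reiher, R\"odl, and Sales~\cite{RRS} settled the one for $k$-term arithmetic progressions, for every $\mu<1-1/k$, by running a partite construction over a shift hypergraph. We use the same overall plan and the same shift hypergraphs. The difference is that a progression may be rescaled, whereas a copy of $X$ may not.

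On the Euclidean side, bricks are Ramsey~\cite{EGMRSS}, and Frankl and R\"odl~\cite{FR} proved a density theorem for simplices. K\v{r}\'i\v{z}~\cite{Kriz} showed that sets with a transitive solvable group of isometries, such as regular polygons, are Ramsey. A recent preprint of OpenAI~\cite{OAIclass} characterizes Ramsey sets by an algebraic condition, which holds for all subsets of finite transitive sets and for all sets of at most five points on a circle. The argument of R\"odl and Sales~\cite{RS} embeds $X$ in a product with a segment and replaces that segment by a geometric shift graph. It needs a nonconstant affine function with only two values on $X$, so it does not apply to the regular pentagon, for example. Our proof uses nothing about $X$ beyond the relation $\R^n\xrightarrow{r}X$. In particular, it does not depend on~\cite{OAIclass}.

O'Donnell~\cite{OD} constructed $4$-chromatic graphs of arbitrarily large girth that can be drawn in the plane with unit edges. Buci\'c and Davies~\cite{BD} obtained such graphs in $\R^n$ with chromatic number at least $(1.074+o(1))^n$. Tomon~\cite[Theorem~1.3]{Tomon} then proved that $\chi(\R^n)$ is attained by induced unit-distance graphs of arbitrarily large girth. Thus the new part of Corollary~\ref{cor:unit} is the bound on the fractional chromatic number. Likewise, the new part of Theorem~\ref{thm:power} is the homomorphism to an arbitrary $H$: Tomon's theorem corresponds to $k=2$ and $H=G$. Recall that $\chi(\R^2)\ge5$ by de Grey~\cite{deGrey}, and that $\chi(\R^2)\ge6$ according to the preprint~\cite{OAIplane}. Further Ramsey properties of Cartesian powers of graphs were found by Alm\'asi, Axenovich, and Sagdeev~\cite{AAS}.

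Finally, Sagdeev~\cite{Sag} proved that Ramsey sets are canonically Ramsey. Corollary~\ref{cor:fixed}~(2) shows that this implication fails inside individual host sets, however large $r$ is. For arithmetic progressions and for homothetic copies in lattices, hosts of this kind were constructed by Basu, Mulrenin, Reiher, R\"odl, Sales, and Schacht~\cite{BMRRSS}.

\subsection{Basic observations and known results}\label{sec:known}

We use compactness in the following form.

\begin{lemma}[De Bruijn--Erd\H{o}s~\cite{dBE}, see also~\cite{EGMRSS}]\label{lem:compact}
If $X$ is finite and $\R^n\xrightarrow{r}X$, then $Z\xrightarrow{r}X$ for some finite $Z\subseteq\R^n$.
\end{lemma}

The next lemma is the product theorem of Horvat and Pisanski~\cite[Theorem~3.4]{HP}, with finitely many distances in place of one. We include the proof.

\begin{lemma}\label{lem:embed}
Let $n\ge2$ and $N\in\N$, and let $Z\subseteq\R^n$ and $D\subseteq(0,\infty)$ be finite. There is an injection $\Phi\colon Z^N\to\R^n$ with the following properties.
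\begin{enumerate}
\item The restriction of $\Phi$ to any slice, identified with $Z$, preserves distances.
\item If $T\subseteq Z^N$ and all distances between distinct points of $\Phi(T)$ lie in $D$, then $T$ is contained in a slice.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be independent uniformly random rotations of $\R^n$, and put $\Phi(y)=\sum_i U_iy_i$. Then (1) holds. For fixed nonzero $u,v\in\R^n$, the distribution of $\|u+U_iv\|$ has no atoms, because $n\ge2$. By induction on the number of coordinates in which $y$ and $y'$ differ, the distribution of $\|\Phi(y)-\Phi(y')\|$ has no atoms when this number is at least two. So almost surely none of these distances lies in $D\cup\{0\}$. Then $\Phi$ is injective, and any two words of a set $T$ as in (2) differ in exactly one coordinate. This is the same coordinate for all pairs: if $y'$ and $y''$ differ from $y$ in different coordinates, then they differ from each other in two.
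\end{proof}

We also need the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST}. The version below is~\cite[Theorem~2.2]{BMS}, applied to the family of vertex sets that span at least $\varepsilon m$ edges. Each such set has at least $\varepsilon v/c$ vertices.

\begin{lemma}\label{lem:containers}
For every integer $a\ge2$ and all $c\ge1$ and $\varepsilon>0$, there is $C>0$ with the following property. Let $\tau\in(0,1)$, and consider an $a$-graph with $v$ vertices and $m\ge1$ edges in which, for each $\ell\in\{1,\dots,a\}$, every set of $\ell$ vertices lies in at most $c\tau^{\ell-1}m/v$ edges. Then there is a family $\cC$ of at most $\sum_{s\le C\tau v}\binom vs$ vertex sets, each spanning fewer than $\varepsilon m$ edges, such that every independent set $I$ satisfies $|I\setminus U|\le C\tau v$ for some $U\in\cC$.
\end{lemma}

Section~\ref{sec:cartesian} contains the proof of Theorem~\ref{thm:power}. The geometric results are deduced from it in Section~\ref{sec:euclid}, and Section~\ref{sec:conclusions} lists some open problems. Throughout, $[t]=\{1,\dots,t\}$.

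\section{Proofs of results on Cartesian powers}\label{sec:cartesian}

\subsection{Preliminary lemmas}

Fix a finite alphabet $V$ with at least two letters. We write a slice of $V^m$ as a word $L$ of length $m$ with a star $*$ in the free coordinate and letters of $V$ elsewhere. For $z\in V$, let $L(z)\in V^m$ be the word obtained by replacing the star by $z$. For a family $\cL$ of slices, put $\cL(z)=\{L(z):L\in\cL\}$.

An \emph{embedding} $\iota\colon V^m\to V^M$ is a map that inserts $M-m$ fixed letters in fixed positions. It sends slices to slices, and $\iota(L)(z)=\iota(L(z))$. Compositions of embeddings are embeddings. For families $\cL$ and $\cL'$ of slices of $V^m$ and $V^M$, we write $\cL\preceq\cL'$ if $\iota(\cL)\subseteq\cL'$ for some embedding $\iota$. We write $\cL'\xrightarrow{r}\cL$ if, whenever the slices in $\cL'$ are colored with $r$ colors, there is an embedding $\iota$ for which $\iota(\cL)$ is a monochromatic subfamily of $\cL'$.

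Let $\cL_i$ be a nonempty family of slices of $V^{m_i}$ for $i\in[t]$, and let $z\in V$. The \emph{$z$-join} $J_z(\cL_1,\dots,\cL_t)$ is the family of all concatenations
\begin{equation}\label{eq:join}
L_1(z)\cdots L_{i-1}(z)\;L_i\;L_{i+1}(z)\cdots L_t(z),
\qquad i\in[t],\quad L_1\in\cL_1,\ \dots,\ L_t\in\cL_t .
\end{equation}
These are slices of $V^{m_1+\dots+m_t}$. We call the $t$ factors in~\eqref{eq:join} \emph{blocks}. Applying embeddings block by block, we see that
\begin{equation}\label{eq:monotone}
J_z(\cL_1,\dots,\cL_t)\preceq J_z(\cL'_1,\dots,\cL'_t)
\qquad\text{if }\cL_i\preceq\cL_i'\text{ for all }i\in[t].
\end{equation}

We define \emph{cascades} recursively. The only cascade of the empty type is $\{*\}$, the family consisting of the unique slice of $V^1$. A cascade of \emph{type} $(z_1,\dots,z_j)\in V^j$ is the $z_j$-join of one or more cascades of type $(z_1,\dots,z_{j-1})$. The joined cascades need not be equal or have words of the same length.

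\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\setlength\itemsep{0.5ex}
\item If $\cL$ is a cascade and $z\in V$, then no two words of $\cL(z)$ differ in exactly one coordinate.
\item If $\cL_1,\dots,\cL_t$ are cascades of the same type, then there is a cascade $\cM$ of this type with $\cL_i\preceq\cM$ for all $i\in[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The slice~\eqref{eq:join} consists of the symbols of $L_1,\dots,L_t$, with all stars but one replaced by the letter of the join. By induction on the length of the type, all slices of a cascade are therefore rearrangements of one another. The same is then true for the words of $\cL(z)$. Two words that differ in exactly one coordinate are not rearrangements of each other.

(2) This is trivial for the empty type. Otherwise, let $z$ be the last letter of the type. Each $\cL_i$ is the $z$-join of a list of cascades. Concatenate these $t$ lists, and let $\cM$ be the $z$-join of the resulting list. To embed $\cL_i$, fill each block that belongs to a cascade $\cL$ from another list with a fixed word of $\cL(z)$.
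\end{proof}

In the next lemma it is essential that the host $\cL'$ is again a cascade, since this allows us to apply the lemma repeatedly.

\begin{lemma}\label{lem:cascade}
For every cascade $\cL$ and every $r\in\N$, there is a cascade $\cL'$ of the same type with $\cL'\xrightarrow{r}\cL$.
\end{lemma}

\begin{proof}
We use induction on the length of the type, for all $r$ simultaneously. For $\cL=\{*\}$, take $\cL'=\cL$. Otherwise, by Lemma~\ref{lem:basic}~(2) and~\eqref{eq:monotone}, we may assume that $\cL=J_z(\cM,\dots,\cM)$ with $t$ equal entries, where the lemma holds for $\cM$. Put $T=r(t-1)+1$ and $R=r^T$. Choose cascades $\cM_1,\dots,\cM_T$ of the same type as $\cM$, one after another, so that
\[
\cM_i\xrightarrow{R_i}\cM,\qquad\text{where }R_1=R\text{ and }R_i=R^{|\cM_1|\cdots|\cM_{i-1}|}\text{ for }i\ge2 .
\]
We claim that $\cL'=J_z(\cM_1,\dots,\cM_T)$ works.

Let $c$ be an $r$-coloring of $\cL'$. Color each tuple $(L_1,\dots,L_T)\in\cM_1\times\dots\times\cM_T$ by the vector in $[r]^T$ whose $i$th entry is
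\[
c\bigl(L_1(z)\cdots L_{i-1}(z)\,L_i\,L_{i+1}(z)\cdots L_T(z)\bigr).
\]
We apply the usual product argument, as in~\cite[Theorem~20]{EGMRSS}. Each $L_T\in\cM_T$ determines one of the $R_T$ possible $R$-colorings of $\cM_1\times\dots\times\cM_{T-1}$. Hence there is an embedding $\iota_T$ such that all slices in $\iota_T(\cM)\subseteq\cM_T$ determine the same coloring. Repeat this with that coloring and $\cM_{T-1}$, and so on. We obtain embeddings $\iota_1,\dots,\iota_T$ with $\iota_i(\cM)\subseteq\cM_i$ such that all tuples in $\iota_1(\cM)\times\dots\times\iota_T(\cM)$ have the same color $(\kappa_1,\dots,\kappa_T)$.

By the choice of $T$, there are $i_1<\dots<i_t$ with $\kappa_{i_1}=\dots=\kappa_{i_t}$. Define an embedding $\iota$ on words $w_1\cdots w_t$ with $t$ blocks as follows. For $s\in[t]$, block $i_s$ of the image is $\iota_{i_s}(w_s)$. Every other block $i$ is a fixed word of $\iota_i(\cM)(z)$. A slice of $\cL$ with its star in block $s$ is mapped by $\iota$ to a slice of $\cL'$ of color $\kappa_{i_s}$. So $\iota(\cL)$ is monochromatic.
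\end{proof}

The last lemma of this subsection makes a host sparse. It is a hypergraph counterpart of Tomon's theorem~\cite[Theorem~1.3]{Tomon}, with an additional condition on slices. The proof combines averaging over slices, as in~\cite{ALS}, with the container approach to random Ramsey theorems of Nenadov and Steger~\cite{NS}. For an edge $e$ of a Cartesian power, let $\overline e$ be the unique slice that contains $e$.

\begin{lemma}\label{lem:sparse}
Let $a\ge2$ and $r,g\in\N$, and let $\cB$ be an $a$-graph on a set $B$ with $\chi(\cB)>r$. For every sufficiently large $N$, there is $S\subseteq B^N$ such that $\cS=\cB^{\square N}[S]$ has chromatic number greater than $r$, has girth greater than $g$, and satisfies
\begin{equation}\label{eq:slices}
\overline e\cap\overline f=e\cap f\qquad\text{for all distinct edges $e,f$ of $\cS$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $b=|B|$, $q=|E(\cB)|$, and $v=b^N$. There are $Nv/b$ slices in $B^N$, and $\cB^{\square N}$ has $m=qNv/b$ edges. Put
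\[
\tau=N^{-1/(a-1)},\qquad p=\tau\log^2N,\qquad d=Np^{a-1}=(\log N)^{2(a-1)} .
\]
Asymptotic notation refers to $N\to\infty$ with $\cB$, $r$, and $g$ fixed. Let $Q$ be a random subset of $B^N$ that contains each point independently with probability $p$.

\medskip
\noindent\textbf{Step 1.} \emph{With probability $1-o(1)$, every subset of $Q$ that induces an $r$-colorable subhypergraph of $\cB^{\square N}$ misses at least $pv/(5b)$ points of $Q$.}

Every vertex lies in at most $qN=bm/v$ edges. For $2\le\ell\le a$, any $\ell$ vertices lie in at most $q\le b\tau^{\ell-1}m/v$ edges, since they lie in at most one slice. Apply Lemma~\ref{lem:containers} with $c=b$ and $\varepsilon=1/(2rq)$. The resulting family $\cC$ satisfies $\log|\cC|=O(\tau v\log N)=o(pv)$.

Let $U=U_1\cup\dots\cup U_r$ with $U_1,\dots,U_r\in\cC$. As $\chi(\cB)>r$, every slice contained in $U$ has an edge inside some $U_i$. So at most $r\varepsilon m=Nv/(2b)$ slices are contained in $U$, and at least $Nv/(2b)$ slices meet $B^N\setminus U$. Each point lies in $N$ slices, and hence $|B^N\setminus U|\ge v/(2b)$. By Chernoff's inequality,
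\[
\Pr\bigl(|Q\setminus U|<pv/(4b)\bigr)\le\exp\bigl(-pv/(16b)\bigr).
\]
There are $\exp(o(pv))$ choices of $U$. So with probability $1-o(1)$, we have $|Q\setminus U|\ge pv/(4b)$ for all of them. A union of $r$ independent sets has at most $rC\tau v=o(pv)$ points outside one such $U$. This completes Step~1.

\medskip
\noindent\textbf{Step 2.} Call a slice \emph{full} if it contains at least $a$ points of $Q$. A \emph{bad configuration} is one of the following:
\begin{enumerate}
\item[(a)] a slice containing at least $a+1$ points of $Q$;
\item[(b)] two distinct full slices that meet in a point outside $Q$;
\item[(c)] a cyclic sequence of $\ell$ distinct full slices, $3\le\ell\le g$, in which consecutive slices meet, the $\ell$ intersection points are distinct, and all other pairs of slices are disjoint.
\end{enumerate}
We show that the expected number of bad configurations is $o(pv)$. Note that two distinct slices share at most one point.

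For (a), the expectation is $O(Nvp^{a+1})=O(dp\cdot pv)$. For (b), there are at most $vN^2$ pairs of intersecting slices, and a bad pair contains at least $2a$ points of $Q$. So the expectation is $O(vN^2p^{2a})=O(d^2p\cdot pv)$. Both are $o(pv)$.

For (c), follow the $\ell$ intersection points around the cycle. Each step changes one coordinate, and a coordinate that is changed must be changed at least twice. So at most $\ell/2$ directions occur, and there are $O(vN^{\ell/2})$ possible sequences of slices. If the slices of such a sequence are full, then their union, which has at most $b\ell$ points, contains at least $a\ell-\ell$ points of $Q$. Since $\ell\ge3$ and $p\ge1/N$, the expectation is
\[
O\bigl(vN^{\ell/2}p^{(a-1)\ell}\bigr)=O\bigl(vd^{\ell}N^{-\ell/2}\bigr)=O\bigl(d^gN^{-1/2}\cdot pv\bigr)=o(pv).
\]

\medskip
\noindent\textbf{Step 3.} Obtain $S$ from $Q$ by deleting all points of all slices that occur in bad configurations. By Markov's inequality, with probability $1-o(1)$ fewer than $pv/(5b)$ points are deleted. Fix $Q$ for which this and the conclusion of Step~1 hold. Then $\chi(\cS)>r$.

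If $e$ is an edge of $\cS$, then $\overline e$ is full and occurs in no bad configuration. By (a), we have $\overline e\cap Q=e$, so distinct edges of $\cS$ lie in distinct slices. By (b), a common point of two such slices belongs to $Q$, and hence to both edges. This proves~\eqref{eq:slices}.

Finally, suppose that a shortest cycle in the incidence graph of $\cS$ has length $2\ell\le2g$. Then $\ell\ge3$, because two edges of $\cS$ share at most one point. By minimality, nonconsecutive edges of $\cS$ on this cycle are disjoint. By~\eqref{eq:slices}, the $\ell$ corresponding slices form a configuration as in (c), a contradiction.
\end{proof}

\subsection{Proof of Theorem 1.2}

Fix $G$, $H$, $r$, and $g$ as in Theorem~\ref{thm:power}. Let $V=V(G)$, and let $\pi\colon V(H)\to V$ be a homomorphism. A \emph{picture} $(\cL,P,\lambda)$ in $V^m$ consists of a cascade $\cL$ of slices of $V^m$, a set $P\subseteq V^m$, and a labeling $\lambda\colon P\to V(H)$, such that
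\begin{enumerate}
\setlength\itemsep{0.5ex}
\item[(P1)] $\lambda^{-1}(x)\subseteq\cL(\pi(x))$ for every $x\in V(H)$;
\item[(P2)] if a slice of $V^m$ contains at least two points of $P$, then it meets $P$ in an edge of $G^{\square m}$, and $\lambda$ maps this edge onto an edge of $H$;
\item[(P3)] $G^{\square m}[P]$ has girth greater than $g$.
\end{enumerate}
Condition (P2) concerns all slices of $V^m$, including those outside $\cL$. It implies that $\lambda$ is a homomorphism from $G^{\square m}[P]$ to $H$. Given two pictures $(\cL,P,\lambda)$ and $(\cL^+,P^+,\lambda^+)$, we call an embedding $\iota$ \emph{label-preserving} if $\iota(P)\subseteq P^+$ and $\lambda^+(\iota(y))=\lambda(y)$ for all $y\in P$.

\begin{lemma}\label{lem:amalgam}
For every picture $(\cL,P,\lambda)$ and every $x\in V(H)$, there is a picture $(\cL^+,P^+,\lambda^+)$ such that every $r$-coloring of $P^+$ admits a label-preserving embedding $\iota$ for which $\iota(\lambda^{-1}(x))$ is monochromatic.
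\end{lemma}

\begin{proof}
Let the given picture lie in $V^m$, and put $A=\lambda^{-1}(x)$ and $z=\pi(x)$. If $|A|\le1$, the picture itself works. So assume that $|A|\ge2$.

\medskip
\noindent\textbf{Step 1: the construction.}
By Lemma~\ref{lem:cascade}, there is a cascade $\cL'$ in some $V^M$ with $\cL'\xrightarrow{r}\cL$. Put $B=\cL'(z)$. Let $\cB$ be the $|A|$-graph on $B$ whose edges are the sets $\iota(A)$, where $\iota$ ranges over the embeddings with $\iota(\cL)\subseteq\cL'$. These sets lie in $B$, since $A\subseteq\cL(z)$ by (P1). Given an $r$-coloring of $B$, color each $L\in\cL'$ by the color of $L(z)$. If $\iota(\cL)$ is monochromatic, then so is $\iota(A)$. Thus $\chi(\cB)>r$.

Let $\cS=\cB^{\square N}[S]$ be given by Lemma~\ref{lem:sparse}. We view words of $V^{MN}$ as sequences of $N$ blocks from $V^M$, so that $B^N\subseteq V^{MN}$. Each edge $e$ of $\cS$ has the form
\[
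e=\{b_1\cdots b_{i-1}\,\iota(y)\,b_{i+1}\cdots b_N:\ y\in A\},
\]
where $i=i(e)$ is the direction of $\overline e$, all $b_j$ belong to $B$, and $\iota(\cL)\subseteq\cL'$. Fix one such $\iota$ for each $e$, and define an embedding $\iota_e\colon V^m\to V^{MN}$ and a set $W_e$ by
\[
\iota_e(y)=b_1\cdots b_{i-1}\,\iota(y)\,b_{i+1}\cdots b_N,
\qquad
W_e=\{b_1\cdots b_{i-1}\,w\,b_{i+1}\cdots b_N:\ w\in V^M\}.
\]
Then $e=\iota_e(A)\subseteq\iota_e(P)\subseteq W_e$ and $W_e\cap B^N=\overline e$. Put
\[
\cL^+=J_z(\underbrace{\cL',\dots,\cL'}_{N}),\qquad
P^+=\bigcup_{e\in E(\cS)}\iota_e(P),\qquad
\lambda^+(\iota_e(y))=\lambda(y).
\]
By definition, $\cL^+$ is a cascade.

\medskip
\noindent\textbf{Step 2: the labeling is well defined.}
We claim that
\begin{equation}\label{eq:W}
W_e\cap W_f=e\cap f\qquad\text{for all distinct edges $e,f$ of $\cS$.}
\end{equation}
If $i(e)\ne i(f)$, then all blocks of a word in $W_e\cap W_f$ lie in $B$, and~\eqref{eq:W} follows from~\eqref{eq:slices}. If $i(e)=i(f)$, then $W_e$ and $W_f$ are disjoint or equal. If they were equal, then $\overline e=\overline f$, and~\eqref{eq:slices} would give $e\cup f\subseteq e\cap f$, which is impossible. This proves~\eqref{eq:W}.

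Consequently, if $\iota_e(y)=\iota_f(y')$ with $e\ne f$, then $y,y'\in A$ and $\lambda(y)=\lambda(y')=x$. So $\lambda^+$ is well defined. Equation~\eqref{eq:W} also yields
\begin{equation}\label{eq:trace}
W_e\cap P^+=\iota_e(P)\qquad\text{for every edge $e$ of $\cS$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: the result is a picture.}
Since $b_j\in\cL'(z)$ for all $j$, we have $\iota_e(\cL)\subseteq\cL^+$. Hence $\iota_e(\cL(z'))\subseteq\cL^+(z')$ for every $z'\in V$, and (P1) is inherited.

For (P2), let $L$ be a slice of $V^{MN}$ that contains two distinct points of $P^+$, and let its star be in block $i$. The $i$th blocks of these two points differ in exactly one coordinate. By Lemma~\ref{lem:basic}~(1), one of the points, say $y$, has its $i$th block outside $B$. Choose $e$ with $y\in\iota_e(P)$. All blocks of $y$ other than block $i(e)$ lie in $B$. Therefore $i(e)=i$ and $L\subseteq W_e$. By~\eqref{eq:trace}, we obtain $L\cap P^+\subseteq\iota_e(P)$. In particular, $L$ has two points in the image of $\iota_e$, so $L=\iota_e(L_0)$ for a slice $L_0$ of $V^m$. Thus
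\[
L\cap P^+=\iota_e(L_0\cap P),
\]
and (P2) is inherited. We have also shown that each edge of $G^{\square MN}[P^+]$ is the image of an edge of $G^{\square m}[P]$ under some $\iota_e$. Choose one such $e$ for each edge, and call it the \emph{parent} of that edge.

For (P3), suppose that the incidence graph of $G^{\square MN}[P^+]$ has a cycle of length at most $2g$. By (P3) for the given picture, the edges of $G^{\square MN}[P^+]$ on this cycle do not all have the same parent. Let $y_1,\dots,y_s$, where $2\le s\le g$, be the points on the cycle at which the parent changes, in cyclic order. If the parent changes from $e_j$ to $e_{j+1}$ at $y_j$, where $e_{s+1}=e_1$, then $y_j\in e_j\cap e_{j+1}$ by~\eqref{eq:W}. So $e_1,y_1,e_2,\dots,e_s,y_s,e_1$ is a closed walk in the incidence graph of $\cS$. It uses no incidence twice, because the $y_j$ are distinct and $e_j\ne e_{j+1}$. Hence it contains a cycle of length at most $2g$, contrary to the choice of $\cS$.

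\medskip
Finally, since $\chi(\cS)>r$, every $r$-coloring of $P^+$ is constant on some edge $e=\iota_e(A)$ of $\cS$. The embedding $\iota_e$ is then as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We start with a picture that consists of one disjoint edge for each edge of $H$. Let $f_1,\dots,f_t$ be the edges of $H$, and fix distinct letters $\alpha,\beta\in V$. The family $\cM=J_\alpha(\{*\},\{*\})=\{*\alpha,\ \alpha*\}$ is a cascade with $\cM(\beta)=\{\beta\alpha,\ \alpha\beta\}$. Let $\cL_0=J_\beta(\cM,\dots,\cM)$, with $t+1$ entries. For $s\in[t]$, let $L_s\in\cL_0$ be the slice whose last block is $*\alpha$, whose $s$th block is $\beta\alpha$, and whose other blocks are $\alpha\beta$. Put
\[
P_0=\{L_s(\pi(x)):\ s\in[t],\ x\in f_s\},\qquad \lambda_0\bigl(L_s(\pi(x))\bigr)=x\quad\text{for }x\in f_s .
\]
Points on different slices $L_s$ differ in at least four coordinates, and $\pi$ maps each $f_s$ bijectively onto an edge of $G$. Hence $\lambda_0$ is well defined and $(\cL_0,P_0,\lambda_0)$ is a picture. Every edge of $H$ is the image of one of its edges.

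Let $x_1,\dots,x_u$ be the vertices of $H$. For $j=1,\dots,u$, apply Lemma~\ref{lem:amalgam} to $(\cL_{j-1},P_{j-1},\lambda_{j-1})$ and $x_j$ to obtain a picture $(\cL_j,P_j,\lambda_j)$. We take $P=P_u$ and $\lambda=\lambda_u$. By (P2) and (P3), the map $\lambda$ is a homomorphism and items (1) and (2) hold.

Let $c$ be an $r$-coloring of $P_u$. Choose a label-preserving embedding of $P_{u-1}$ under which the points with label $x_u$ receive the same color, and pull $c$ back to $P_{u-1}$. Repeat this for $x_{u-1},\dots,x_1$. The composition of the chosen embeddings is a label-preserving embedding $\iota$ of $P_0$ into $P_u$ such that $c(\iota(y))$ depends only on $\lambda_0(y)$. Define $c'(\lambda_0(y))=c(\iota(y))$, and color any remaining vertices of $H$ arbitrarily. The images under $\iota$ of the $t$ edges of the initial picture establish item (3).

If $c$ has no monochromatic edge, then by (3) neither has $c'$, and $c'$ can be chosen to use only colors that $c$ uses. Together with the existence of $\lambda$, this gives the last assertion of the theorem.
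\end{proof}

\section{Proofs of results in Euclidean Ramsey theory}\label{sec:euclid}

We first prove Theorem~\ref{thm:general}, then its two corollaries, and finally Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:compact}, there is a finite $Z\subseteq\R^n$ such that $G=\cH(Z,X)$ has $\chi(G)>r$. Choose $K\in\cK$ with $\chi(K)>r^{|Z|}$. Let $H$ be the $k$-graph on $Z\times V(K)$ whose edges are the $k$-element sets that project onto an edge of $G$ and onto an edge of $K$. Both projections are homomorphisms.

A standard argument for such products, see~\cite{Haj}, shows that $\chi(H)>r$. Given an $r$-coloring $c$ of $Z\times V(K)$, color each $u\in V(K)$ by the function $c(\cdot,u)$. Some edge $\{u_1,\dots,u_k\}$ of $K$ is monochromatic. Its color is an $r$-coloring of $Z$, which is constant on some edge $\{z_1,\dots,z_k\}$ of $G$. Then $\{(z_i,u_i):i\in[k]\}$ is a monochromatic edge of $H$.

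Apply Theorem~\ref{thm:power} to $G$, $H$, $r$, and $g$ to obtain $P\subseteq Z^N$. The $k$-graph $G^{\square N}[P]$ has girth greater than $g$ and maps homomorphically to $H$, and hence to $K$. By Theorem~\ref{thm:power}~(3), its chromatic number is greater than $r$.

Let $D$ be the set of nonzero distances that occur in $X$ or in a member of $\cF$. Take $\Phi$ from Lemma~\ref{lem:embed}, and put $Y=\Phi(P)$. By Lemma~\ref{lem:embed}~(1), every edge of $G^{\square N}$ is mapped to a copy of $X$. Conversely, if $\Phi(T)$ is a copy of $X$, then $T$ lies in a slice by Lemma~\ref{lem:embed}~(2). It then corresponds to a copy of $X$ in $Z$, so $T$ is an edge of $G^{\square N}$. Thus $\Phi$ is an isomorphism from $G^{\square N}[P]$ to $\cH(Y,X)$, which proves items (1) and (2).

Suppose that $T\subseteq P$ and that $\Phi(T)$ is a copy of some $F\in\cF$. Then $|T|\ge2$, and $T$ lies in a slice. By Theorem~\ref{thm:power}~(1), it is contained in an edge of $G^{\square N}$. So $F$ is isometric to a subset of $X$, a contradiction. This proves item (3).
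\end{proof}

For Corollary~\ref{cor:fixed}~(1), we need abstract hypergraphs that separate coloring from density. The following lemma and its proof are known, see~\cite{NRS,RRS}, and we include the argument to keep the paper self-contained.

\begin{lemma}\label{lem:shift}
Let $k\ge2$, $0<\mu<1-1/k$, and $R\in\N$. There are a $k$-graph $K$ with $\chi(K)>R$ and a random independent set $I$ of $K$ such that $\Pr(u\in I)\ge\mu$ for every $u\in V(K)$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $1-1/k-2k/\ell\ge\mu$, and let $M$ be large. The vertices of $K$ are the increasing sequences of length $\ell$ in $[M]$. Each increasing sequence $s_1<\dots<s_{\ell+k-1}$ gives the edge $\{u_1,\dots,u_k\}$, where $u_i=(s_i,\dots,s_{i+\ell-1})$. By Ramsey's theorem, $\chi(K)>R$ if $M$ is large enough.

Take a uniformly random linear order $\lhd$ on $[M]$. For a vertex $u$, let $\nu(u)\in[\ell]$ be the position of its $\lhd$-largest entry. Put
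\[
I=\{u:\ k\le\nu(u)\le\ell-k+1\ \text{ and }\ k\nmid\nu(u)\}.
\]
Since $\nu(u)$ is uniform on $[\ell]$, we have $\Pr(u\in I)\ge1-1/k-2k/\ell\ge\mu$.

Suppose that $I$ contains an edge $\{u_1,\dots,u_k\}$ as above. The $\lhd$-largest entry of each $u_i$ is then one of $s_k,\dots,s_\ell$. These entries occur in all of $u_1,\dots,u_k$, so all $u_i$ have the same $\lhd$-largest entry. Hence $\nu(u_1),\dots,\nu(u_k)$ are $k$ consecutive integers. One of them is divisible by $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
(1) Apply Theorem~\ref{thm:general} with $\cF=\varnothing$ and with $\cK$ consisting of the $k$-graphs from Lemma~\ref{lem:shift} for all $R$. Let $\varphi$ be a homomorphism from $\cH(Y,X)$ to some $K\in\cK$, and let $I$ be the random independent set of $K$. The set $\varphi^{-1}(I)$ is always $X$-free, and it contains each point of $Y$ with probability at least $\mu$. Its expected weight is therefore at least a $\mu$-fraction of the total weight.

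(2) Let $K_M$ be the $k$-graph on $[M]\times[M]$ whose edges are the $k$-element sets in which the first coordinates are neither all equal nor pairwise distinct. If $M>Rk$ and the vertices are colored with $R$ colors, then each row $\{i\}\times[M]$ has $k-1$ vertices of one color. This color is the same for two of the rows. The $k-1$ vertices from one of these rows and one vertex from the other form a monochromatic edge, since $k\ge3$. So $\cK=\{K_M:M\in\N\}$ has unbounded chromatic number.

Theorem~\ref{thm:general} gives $Y$ and a homomorphism $\varphi$ from $\cH(Y,X)$ to some $K_M$. Color each $y\in Y$ by the first coordinate of $\varphi(y)$. By the definition of $K_M$, no copy of $X$ is monochromatic or rainbow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
Apply Corollary~\ref{cor:fixed}~(1) to a pair $X$ of points at distance $1$, with $r=\chi(\R^n)-1$ and $\mu=1/(2+\varepsilon)$. Then $\cH(Y,X)$ is the unit-distance graph on $Y$. It has chromatic number $\chi(\R^n)$ and girth greater than $g$. By linear programming duality, its fractional chromatic number is the largest possible ratio of the total weight to the maximum weight of an independent set, over all nonzero nonnegative weightings. This is at most $1/\mu=2+\varepsilon$.
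\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $r\in\N$, choose $n\ge2$ with $X\subseteq\R^n$ and $\R^n\xrightarrow{r}X$, and let $Y_r\subseteq\R^n$ be given by Corollary~\ref{cor:fixed}~(1). Translate the sets $Y_r$ along the first coordinate axis so that the distance between any two of them exceeds the diameter of $X$. Let $Y$ be their union. Then (i) holds.

Every copy of $X$ in $Y$ lies in a single $Y_r$. So $\cH(Y,X)$ is the disjoint union of the $k$-graphs $\cH(Y_r,X)$, and it has girth greater than $g$. Given a finite $Y'\subseteq Y$, give weight $1$ to its points and weight $0$ to all other points. For each $r$, we obtain an $X$-free subset of $Y'\cap Y_r$ of size at least $\mu|Y'\cap Y_r|$. The union of these subsets is $X$-free, which proves (ii).
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusions}

We have shown that every relation $\R^n\xrightarrow{r}X$ with $n\ge2$ has a finite witness in $\R^n$ for which the density statement fails on all subsets. We end with three questions that our method leaves unanswered.

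\subsection{Dense witnesses}
Simplices also have witnesses of the opposite kind, by the theorem of Frankl and R\"odl~\cite{FR}. We do not know whether this is true in general.

\begin{question}
Let $X$ be a Ramsey set and $\delta>0$. Is there a finite nonempty set $Y$ such that every subset of $Y$ of size at least $\delta|Y|$ contains a copy of $X$?
\end{question}

\subsection{Small witnesses}
The proof of Theorem~\ref{thm:power} applies an iterated product argument once for each vertex of $H$, so the resulting sets are enormous. Corollary~\ref{cor:unit} guarantees that the minimum in the next question exists, but gives no useful bound on it.

\begin{question}
What is the least number of vertices of a unit-distance graph in the plane with chromatic number at least $5$ and fractional chromatic number less than $3$?
\end{question}

\subsection{Other spaces}
Geometry enters our arguments only through Lemma~\ref{lem:embed}, which relies on sums of vectors. These are not available on a two-dimensional sphere or in the hyperbolic plane.

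\begin{question}
Does the analogue of Corollary~\ref{cor:unit} hold for the hyperbolic plane, or for two-dimensional spheres of large radius?
\end{question}

\end{document}
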